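\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\rZ}{\widetilde{\mathbb{Z}}}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\Ccell}{C^{\mathrm{cell}}_*}
\newcommand{\rCcell}{\widetilde C^{\mathrm{cell}}_*}
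\newcommand{\Dor}{\mathrm{Dor}}
\newcommand{\hDor}{\widehat{\mathrm{Dor}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rt}{root}
\DeclareMathOperator{\child}{child}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\GL}{GL}

\title[A nested-set resolution of wonderful models]
{Cellular $\A^1$-homology of wonderful models via a nested-set resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Peng that the cellular
$\A^1$-chain complex of a De Concini--Procesi model $\PP(\G)$ is an
$\eta$-twisted nested-set complex.  The geometric input is a resolution
of $\PP(\G)$ by the models $\PP(F)$ of its nested sets $F$.  With Witt
coefficients, only nested sets of even-dimensional subspaces contribute,
and their models can be replaced by arrangement complements.  The
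differential then comes from a \v{C}ech complex, and Gaussian elimination
finishes the proof.  No attaching class of a blow-up has to be computed,
and finite fields need no separate treatment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a building set $\G$ of subspaces of $V^*$, De Concini and Procesi
attach a smooth projective variety $\PP(\G)$, its wonderful model
\cite{CP}.  The moduli spaces $\overline{\mathcal M}_{0,N}$ are the
best-known examples.  Rains expressed $2H_*(\PP(\G)(\mathbb R);\Z)$ in terms
of the poset $\cC^{(2)}_\G$ of direct sums of even-dimensional members
of $\G$ \cite{Rains}.  Liu and Peng recently found the counterpart of
this result in the cellular $\A^1$-homology of Morel and Sawant
\cite{MS}.  Their main theorem \cite[Theorem~7.3 and Corollary~7.5]{LP}
is a quasi-isomorphism
\begin{equation}\label{eq:intro}
  \Z\oplus C\cN^+(\G,\Dor)\{\eta\}
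  \xrightarrow{\ \simeq\ }\Ccell(\PP(\G))
\end{equation}
from an explicit complex of nested sets.  It respects the grading by
roots and extends a given orientation of $\PP(V)$.  The aim of this paper
is a simpler proof of that theorem, including both compatibilities, over
the same fields.  The precise statements are Theorem~\ref{main} and
Corollary~\ref{total}.

The proof in \cite{LP}, which is the only one we know, follows Rains in
comparing the two sides one blow-up at a time.  The connecting morphisms
must therefore be matched at each step.  To do this, Liu and Peng adjoin
generic hyperplanes to obtain a cellular filtration, compute residues of
oriented classes on its strata, and show that the hyperplanes do not
affect the result.  They reach finite fields through extensions of odd
degree, split idempotents in a category of arrows, and carry a prescribed
comparison through the induction.  None of these steps occurs below.

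The first ingredient of our proof is that a nested set $F\subseteq\G$ is
a building set in its own right.  The models $\PP(F)$ form a commutative
diagram of varieties, and Theorem~\ref{resolution} says that
\[
  \Z(\PP(\G))\simeq\operatorname*{holim}_{F\text{ nested}}\Z(\PP(F))
\]
in the $\A^1$-derived category.  The comparison map consists of coordinate
projections, so it is automatically compatible with blow-downs.  The right
side is filtered by the size of $F$, with smash products of projective
spaces as graded pieces.  This accounts for every generator on the left
of \eqref{eq:intro}.

The second ingredient is the defining map
$V\setminus\bigcup_{G\in F}G^\perp\to\PP(F)$.  When all members of $F$
have even dimension, it induces an isomorphism on the Witt cohomology of
the corresponding graded pieces.  The other graded pieces have no Witt
cohomology.  For the complements, the first page of the spectral sequence
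is read off from an open cover, and it is Rains' complex of $2$-divisible
forests.  A lemma of linear algebra shows that this page and the graded
pieces determine the cellular complex.

Several ideas are borrowed.  From \cite{LP} we take the use of strict
resolutions and the device of working over the Witt ring and then lifting
matrices to $\GW(k)$.  The operad maps and the grading by roots are due to
Rains, and induction on a minimal member goes back to \cite{CP}.  Our
graded pieces correspond to the summands in Yuzvinsky's cohomology basis
\cite{Yuz} and in Li's decomposition of the Chow motive \cite{Li}.
Henderson and Rains \cite[Section~1]{HR} observed that Rains' formula
resembles the Goresky--MacPherson formula \cite{GM}.  The second ingredient
gives a reason for this, in the spirit of the diagram method of Ziegler
and \v{Z}ivaljevi\'c \cite{ZZ}.  The role of parity for projective bundles
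and blow-ups in Witt-type theories is well known \cite{BC,Yang}, and
Fasel and Yang use Chow groups and Witt cohomology to classify Tate
Milnor--Witt motives over Euclidean fields \cite{FY}.  For applications
of \eqref{eq:intro} to Chow--Witt groups and to a conjecture of Hennig
\cite{Hennig}, see \cite[Section~8]{LP}; we do not revisit them.

Sections~\ref{sec:models} and~\ref{sec:nested} recall the geometric and
combinatorial objects.  Section~\ref{sec:resolution} establishes the two
ingredients, and Section~\ref{sec:decomposition} identifies the root
summands.  The theorem is proved in Section~\ref{sec:cellular} and
illustrated in Section~\ref{sec:examples}.  We use the definitions of
\cite{LP} but none of its results.

\subsection*{Notations}

The base field $k$ is perfect, with $\operatorname{char}k\neq2$.  We write
$\cA$ for the abelian category of strictly $\A^1$-invariant Nisnevich
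sheaves on smooth $k$-schemes.  It contains the Milnor--Witt sheaves
$\KMW_i$, the Witt sheaf $\bW$, and the powers $\bI^i$ of the fundamental
ideal.  Chain complexes are shifted by the rule $C[a]_i=C_{i-a}$.  For a
finite set $S$, we place $\det S=\bigwedge^{|S|}\Z^S$ in degree $-|S|$.
Braces around singletons are often omitted.

For a smooth scheme $X$, let $\Z(X)$ be the free abelian sheaf on $X$, and
let $\rZ(X)=[\Z(X)\to\Z]$, in degrees $0$ and $-1$.  An \emph{equivalence}
is a map of complexes of sheaves that becomes invertible in the
$\A^1$-derived category $D_{\A^1}(k)$.  A commutative square is
\emph{homotopy cartesian} if it induces an equivalence between the fibers
(shifted cones) of its vertical maps.

\subsection*{Cellular conventions}

A \emph{strict resolution} of $C\in D_{\A^1}(k)$ is an object
$LC\in D^b(\cA)$ with a morphism $C\to LC$ that induces bijections
\[
  \Hom_{D(\cA)}(LC,M)\cong\Hom_{D_{\A^1}(k)}(C,M),
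  \qquad M\in D^b(\cA);
\]
compare \cite[Definition~2.33 and Remark~2.34]{MS}.  Suppose that
$C'\to C\to C''$ is a distinguished triangle and that $LC'$ and $LC''$
exist.  The connecting morphism induces $LC''\to LC'[1]$.  Completing to a
morphism of triangles and applying the five lemma gives
\begin{equation}\label{eq:cone}
  LC=\fib\bigl(LC''\to LC'[1]\bigr).
\end{equation}
Thus $L$ is an exact functor on a triangulated subcategory.  The complex
of any cellular structure on $X$ is a strict resolution of $\Z(X)$
\cite[Proposition~2.37]{MS}.  As in \cite{LP}, we therefore put
$\Ccell(X)=L\Z(X)$ and $\rCcell(X)=L\rZ(X)$.  Their existence for wonderful
models will be part of the proof.

The following facts from $\A^1$-homotopy theory will be used.
\begin{enumerate}
\item[(A)] The sheaves $\Z$ and $\KMW_i$, $i\geq1$, are projective in
$\cA$.  For $i\geq1$, multiplication identifies $\Hom(\KMW_i,\KMW_j)$ with
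$\KMW_{j-i}(k)$, and also $\KMW_i\otimes\KMW_j$ with $\KMW_{i+j}$ if
$j\geq1$.  One has $\KMW_0(k)=\GW(k)$ and $\KMW_j=\bW$ for $j<0$.  The
central element $\eta$ acts as the quotient map $\GW(k)\to\bW(k)$ in degree
zero and as the identity in negative degrees
\cite[Chapter~3]{Morel}, \cite[Remark~2.26]{MS}.
\item[(B)] For $a\geq1$, the strict resolution of
$\Z(\A^a)/\Z(\A^a\setminus0)$ is $\KMW_a[a]$ \cite[Example~2.36]{MS}.
\item[(C)] The cellular complex of $\PP^n$ is
$\KMW_n\to\dots\to\KMW_1\to\Z$, where the differential leaving degree $i$
is $\eta$ for even $i$ and zero for odd $i$.  The cellular complex of a
product of cellular schemes is the tensor product in $\cA$ of those of the
factors \cite[Corollary~2.51 and Lemma~2.31]{MS}.
\item[(D)] The functor $\Z(-)$ takes the blow-up square of a smooth scheme
along a smooth center to a homotopy cartesian square
\cite[Section~3, Proposition~2.29 and Remark~2.30]{MV}.
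\end{enumerate}

The \emph{Witt cohomology} of an object $C$ of $D_{\A^1}(k)$ or of $D(\cA)$
is the $\bW(k)$-module $H^n(C,\bW)=\Hom(C,\bW[n])$, formed in the
respective category.  It is unchanged by $L$.  If $N$ is a complex of free
abelian groups of finite total rank, lying in positive degrees, its
\emph{$\eta$-twist} $N\{\eta\}$ has terms $N_i\otimes\KMW_i$ and
differential $d\otimes\eta$.  By (A), twisting commutes with tensor
products, and
\begin{equation}\label{eq:dual}
  \Hom_\cA(N\{\eta\},\bW)=\Hom_\Z(N,\bW(k))
\end{equation}
as cochain complexes.

\section{Building sets and De Concini--Procesi models}\label{sec:models}

The material of this section is standard \cite{CP}, \cite[Section~2]{Rains}.
Let $V$ be a finite-dimensional vector space, $\G$ a finite set of nonzero
subspaces of $V^*$, and $\cC_\G$ the lattice of sums of members of $\G$,
including $0$.  The \emph{components} of $A\in\cC_\G$ are the maximal
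members of $\G|_A=\{G\in\G:G\subseteq A\}$.  One calls $\G$ a
\emph{building set} if every $A\in\cC_\G$ is the direct sum of its
components, and we assume this from now on.

Each $\G|_A$ is a building set.  So is the arrangement in $A^\perp$ given by
\[
  \G/A=\{(H+A)/A:H\in\G,\ H\nsubseteq A\}.
\]
Indeed, if $B\supseteq A$ has components $B_j$, then
$A=\bigoplus_j(A\cap B_j)$.  Hence $B/A$ is the direct sum of the nonzero
images of the $B_j$, and these are its components.

A subset $F\subseteq\G$ is \emph{nested} if every antichain in $F$ is the
set of components of its sum.  Equivalently, no antichain in $F$ with two
or more elements has its sum in $\G$; to see this, group the elements of
an antichain by the components of the sum.  The nested sets, including
$\varnothing$, form a simplicial complex $\cN(\G)$.  By definition each of
them is a building set.  Put
\[
  \rt(F)=\sum_{G\in F}G,\qquad
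  \child_F(G)=\sum_{H\in F,\ H\subsetneq G}H.
\]
The \emph{residual space} of $F$ at $G\in F$ is
$V_G=\child_F(G)^\perp/G^\perp$, and it is nonzero.  Choose a complement of
$\child_F(G)$ in each $G$ and of $\rt(F)$ in $V^*$.  Since sums of
antichains are direct, dualizing gives coordinates
\begin{equation}\label{eq:coordinates}
\begin{gathered}
  V=\rt(F)^\perp\oplus\bigoplus_{G\in F}V_G,\\
  G^\perp=\{v:v_H=0\text{ for all }H\in F\text{ with }H\subseteq G\}.
\end{gathered}
\end{equation}
We call $F$ \emph{even}, or $2$-divisible, if all its members have even
dimension.  By \eqref{eq:coordinates}, this holds exactly when all its
residual spaces have even dimension.

\begin{lemma}\label{link}
Let $G$ be minimal in $\G$.  Then $\G'=\G\setminus G$ is a building set,
and $\cN(\G')$ consists of the faces of $\cN(\G)$ avoiding $G$.  The map
$H\mapsto\bar H=(H+G)/G$ identifies the link of $G$ in $\cN(\G)$ with
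$\cN(\G/G)$.
\end{lemma}

\begin{proof}
By minimality, $G$ is not a sum of other members of $\G$, so it is not a
component of such a sum either.  This gives the assertions about $\G'$.

The vertices of the link are the $H\neq G$ that are components of $H+G$.
For two vertices, $H\subseteq H'+G$ implies $H\subseteq H'$, so
$H\mapsto\bar H$ is an order embedding.  It is onto, because if $H\in\G'$
is not a vertex, then $H+G$ is one.  Now let $S$ be an antichain of
vertices and put $B=G+\sum_{H\in S}H$.  The components of $B$ other than
$G$ are vertices, and their images are the components of $B/G$.  Hence
$\bar S$ is the set of components of $B/G$ if and only if the maximal
elements of $S\cup G$ are the components of $B$.  Apply this to all
antichains $S$ in a set $F$ of vertices.  It follows that $\bar F$ is nested
if and only if $F\cup G$ is nested.
\end{proof}

Put $\PP_G=\PP(V/G^\perp)$ and $U(\G)=V\setminus\bigcup_{G\in\G}G^\perp$.
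The \emph{wonderful model} $\PP(\G)$ is the closure of the image of $U(\G)$
in $\prod_{G\in\G}\PP_G$.  It is smooth and projective, and
$\PP(\varnothing)$ is a point.  A building set $\mathcal H\subseteq\G$
gives a coordinate projection $\PP(\G)\to\PP(\mathcal H)$, and these
projections commute with the defining maps $u:U(\G)\to\PP(\G)$.  For
$A\in\cC_\G$ there is an operad map \cite[Theorem~2.5]{Rains}
\begin{equation}\label{eq:operad}
  \PP(\G|_A)\times\PP(\G/A)\longrightarrow\PP(\G).
\end{equation}
Its $H$-coordinate comes from the first factor if $H\subseteq A$.
Otherwise it comes from the second, through the linear embedding
$\PP_{(H+A)/A}\subseteq\PP_H$.

For $G$ minimal, the operad map and the projections form a square
\begin{equation}\label{eq:square}
\begin{tikzcd}
  \PP_G\times\PP(\G/G)\arrow[r,hook]\arrow[d]&\PP(\G)\arrow[d]\\
  \PP(\G/G)\arrow[r,hook]&\PP(\G\setminus G).
\end{tikzcd}
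\end{equation}
If $G$ is not maximal, this is a blow-up square
\cite[Proposition~2.10]{Rains}.  If $G$ is also maximal, its horizontal
maps are isomorphisms \cite[Lemma~2.3]{Rains}.  In both cases it becomes
homotopy cartesian under $\Z(-)$, by (D).  The description in coordinates
shows that the square is natural with respect to building subsets of $\G$
containing $G$.  Its top row also shows inductively that every wonderful
model has a $k$-point.

\section{Nested sets and derived orientation complexes}\label{sec:nested}

We recall the complexes of \cite[Section~5]{LP}.  For a vector space $W$
of dimension $r\geq1$, the complex $\Dor(W)$ has one generator $e_i$ in
each degree $i$ with $0\leq-i\leq r-2$.  Symbols $e_i$ outside this range
are zero.  The differential $\delta$ sends $e_i$ to $e_{i-1}$ if $r+i$ is
odd, and to zero otherwise.  Call a complex \emph{elementary} if it
consists of two free modules of rank one joined by an isomorphism.  Then
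$\Dor(W)$ is a direct sum of elementary complexes, together with $\Z e_0$
when $r$ is even.

Put $\hDor(W)=\Dor(W)[r-1]$.  By (C) there is a quasi-isomorphism
\[
  \omega(W):\hDor(W)\{\eta\}\longrightarrow\rCcell(\PP(W)).
\]
We call any such map an \emph{orientation}.  For a nonempty finite family
of nonzero spaces $W_j$, (C) also gives
\begin{equation}\label{eq:smash}
  L\Bigl(\bigotimes_j\rZ(\PP(W_j))\Bigr)
  \cong\Bigl(\bigotimes_j\hDor(W_j)\Bigr)\{\eta\},
\end{equation}
since both sides are the summand of $\Ccell(\prod_j\PP(W_j))$ killed by the
projections omitting one factor.  In view of \eqref{eq:dual},
\begin{equation}\label{eq:odd}
  H^*\Bigl(\bigotimes_j\rZ(\PP(W_j)),\bW\Bigr)=0
  \quad\text{if some }\dim W_j\text{ is odd}.
\end{equation}

Fix $0\neq A\in\cC_\G$ and put $a=\dim A$.  The nested-set complex with
root $A$, written $C\cN(V/A^\perp,\G|_A,\Dor)$ in \cite{LP}, has underlying
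graded group
\[
  N_A=\bigoplus_{\substack{F\in\cN(\G)\\ \rt(F)=A}}
  \Bigl(\bigotimes_{G\in F}\Dor(V_G)\otimes\det F\Bigr)[a].
\]
In degree $a-n$ its differential is $\delta+(-1)^nD$.  Here $\delta$ is the
differential of $\bigotimes_G\Dor(V_G)$, and
\[
  D(x\otimes\xi)=\sum_G(x\otimes e_0)\otimes(G\wedge\xi).
\]
The sum runs over the $G\notin F$ such that $F\cup G$ is nested with root
$A$ and has an even-dimensional residual space at $G$.  The new node $G$
carries $e_0$.  The old nodes keep their indices, and the term is zero if
one of these is now out of range.  An insertion lowers one old residual
dimension by an even number.  Consequently the maps $x\mapsto x\otimes e_0$
commute with $\delta$ and with each other, and $N_A$ is a complex.  Put
\[
  C\cN^+(\G,\Dor)=\bigoplus_{0\neq A\in\cC_\G}N_A.
\]

We filter $N_A$ by the subcomplexes with $|F|\geq p$.  Since
$a-|F|=\sum_{G\in F}(\dim V_G-1)$, a change of signs in the basis gives
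\begin{equation}\label{eq:grN}
  \mathrm{gr}^pN_A\cong
  \bigoplus_{\rt(F)=A,\ |F|=p}\ \bigotimes_{G\in F}\hDor(V_G).
\end{equation}
In particular $N_A$ lies in positive degrees.  If $V^*\in\G$, then
$\mathrm{gr}^1N_{V^*}=\hDor(V)$ is a quotient of $N_{V^*}$.

Let $T_A=\bigoplus_F\det F$ be the sum over the even nested sets with root
$A$.  Its differential is $\xi\mapsto\sum_GG\wedge\xi$, where $F\cup G$ is
again such a set, and it too is filtered by $|F|$.  Let
$\cC^{(2)}_\G\subseteq\cC_\G$ consist of the direct sums of even-dimensional
members of $\G$.  For intervals in this poset we use the convention
$H^p([\hat0,A];M)=\widetilde H^{p-2}((\hat0,A);M)$, where the integral
cochain complex is tensored with $M$ before taking cohomology.  The
interval $[\hat0,\hat0]$ has cohomology $M$, in degree zero.

\begin{lemma}\label{forests}
\leavevmode
\begin{enumerate}
\item There is a filtered inclusion $T_A[a]\to N_A$ that is a
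quasi-isomorphism on each graded piece.
\item If $A\notin\cC^{(2)}_\G$, then $T_A=0$.  Otherwise
$H_{-p}(T_A\otimes M)\cong H^p([\hat0,A];M)$ for every abelian sheaf $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generators with $F$ even and all indices zero form a basis of the
homology of \eqref{eq:grN}.  On them $\delta$ vanishes and $D$ is the
differential of $T_A$, because an even nested set has residual dimensions
at least $2$.  Signs depending only on the degree do not change the
isomorphism class of a complex.  This proves (1).

The first claim of (2) is clear.  The second is \cite[Theorem~3.2]{Rains};
here is a proof along the lines of \cite{FM}.  For $0\neq B\in\cC^{(2)}_\G$,
the components of $B$ have even dimension.  The even nested sets with root
contained in $B$ thus form a cone $K_B$, with any component of $B$ as apex.
Let $K'\subset K_A$ consist of those with root different from $A$.  The map
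$\rt$ sends the nonempty faces of $K'$ to $(\hat0,A)$, and the preimage of
$(\hat0,B]$ is $K_B$.  A poset map for which all these preimages are
contractible is a homotopy equivalence \cite[Proposition~1.6]{Quillen}.
Finally, $T_A$ is the cochain complex of the pair $(K_A,K')$, in which a
set with $p$ elements has dimension $p-1$.
\end{proof}

\section{Blow-ups and the nested-set resolution}\label{sec:resolution}

\subsection{The resolution}

Let $K$ be a finite simplicial complex, including its empty face.  Let $X$
be a diagram of smooth schemes $X(F)$, $F\in K$, with maps $X(F)\to X(E)$
for $E\subseteq F$, written $x\mapsto x|_E$.  We use the cubical model of
its homotopy limit:
\[
  \Tot_K(X)=\bigoplus_{E\subseteq F\in K}\Z(X(E))\otimes\det(F\setminus E).
\]
On the summand indexed by $(E,F)$, the differential is
\[
  d(x\otimes\xi)=
  \sum_{G\in E}\bigl(x|_{E\setminus G}\otimes G\wedge\xi\bigr)_{E\setminus G,\,F}
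  -\sum_{\substack{G\notin F\\F\cup G\in K}}
  \bigl(x\otimes G\wedge\xi\bigr)_{E,\,F\cup G}.
\]
The operations attached to distinct vertices anticommute, so $d^2=0$.  The
differential can only enlarge $F$.  The summands with a fixed $F$ therefore
form a subquotient complex, the \emph{cube}
\[
  \square_F(X)=\bigoplus_{E\subseteq F}\Z(X(E))\otimes\det(F\setminus E).
\]
Both constructions are finite iterated cones.  Hence they take a square of
diagrams that is homotopy cartesian at every face to a homotopy cartesian
square.

Apply this to the diagram $F\mapsto\PP(F)$, and put
$\cR(\G)=\Tot_{\cN(\G)}(\PP)$.  The projections $\PP(\G)\to\PP(F)$, placed
in the summands with $E=F$, define a chain map
\[
  \varepsilon:\Z(\PP(\G))\longrightarrow\cR(\G).
\]
If $\mathcal H\subseteq\G$ is a building set with
$\cN(\mathcal H)\subseteq\cN(\G)$, then $\varepsilon$ intertwines the
projection $\PP(\G)\to\PP(\mathcal H)$ with the quotient map
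$\cR(\G)\to\cR(\mathcal H)$.

\begin{theorem}\label{resolution}
The map $\varepsilon$ is an equivalence.
\end{theorem}

\begin{proof}
We use induction on $|\G|$, the empty case being trivial.  Let $G$ be
minimal, let $\G'=\G\setminus G$, and let $\Lambda$ be the link of $G$.  Put
\[
  \cR^+=\Tot_\Lambda\bigl(E\mapsto\PP(E\cup G)\bigr),\qquad
  \cR^-=\Tot_\Lambda\bigl(E\mapsto\PP(E)\bigr).
\]
Sort the summands of $\cR(\G)$ into those with $G\in E$, those with
$G\notin F$, and those with $G\in F\setminus E$.  By Lemma~\ref{link}, this
identifies
\[
  \cR(\G)=\fib\bigl(\cR^+\oplus\cR(\G')\longrightarrow\cR^-\bigr),
\]
where the map is the difference of the two projections.  The theorem holds
for $\G'$, so it suffices to show that the right square below is homotopy
cartesian:
\[
\begin{tikzcd}
  \Z(\PP_G\times\PP(\G/G))\arrow[r]\arrow[d]
    &\Z(\PP(\G))\arrow[r]\arrow[d]&\cR^+\arrow[d]\\
  \Z(\PP(\G/G))\arrow[r]&\Z(\PP(\G'))\arrow[r]&\cR^-.
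\end{tikzcd}
\]
The left square is \eqref{eq:square}, so we may consider the outer
rectangle instead.  Since $\Lambda=\cN(\G/G)$ and \eqref{eq:square} is
natural, that rectangle also factors as
\[
\begin{tikzcd}
  \Z(\PP_G\times\PP(\G/G))\arrow[r,"1\otimes\varepsilon"]\arrow[d]
    &\Z(\PP_G)\otimes\cR(\G/G)\arrow[r]\arrow[d]&\cR^+\arrow[d]\\
  \Z(\PP(\G/G))\arrow[r,"\varepsilon"]&\cR(\G/G)\arrow[r]&\cR^-.
\end{tikzcd}
\]
The labeled maps are equivalences by induction.  The right square is
$\Tot_\Lambda$ of the squares \eqref{eq:square} for the building sets
$E\cup G$, and so it is homotopy cartesian.
\end{proof}

\subsection{The cube of a nested set}

Fix a nonempty nested set $F$ with root $A$, and coordinates
\eqref{eq:coordinates}.  We compare $\square_F(\PP)$ with the cube of the
complements $E\mapsto U(E)$.  Put
\[
  S_A=\Z(V)/\Z(V\setminus A^\perp).
\]

\begin{proposition}\label{cubes}
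\leavevmode
\begin{enumerate}
\item The projection of the summand $E=\varnothing$ gives a
quasi-isomorphism $\square_F(U)\to S_A\otimes\det F$.
\item There is an equivalence
$j:\bigotimes_{G\in F}\rZ(\PP(V_G))\to\square_F(\PP)$.
\item If $F$ is not even, then $H^*(\square_F(\PP),\bW)=0$.  If $F$ is
even, then $u:\square_F(U)\to\square_F(\PP)$ induces an isomorphism on Witt
cohomology.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The open sets $V\setminus G^\perp$, $G\in F$, cover
$V\setminus A^\perp$, and the $U(E)$ are their intersections.  Thus
$\square_F(U)$ is the \v{C}ech resolution of $\Z(V\setminus A^\perp)$
followed by the inclusion into $\Z(V)$.

(2) For $E\subseteq F$, put
\[
  U'(E)=\{v:v_G\neq0\text{ for all }G\in E\}\subseteq U(E),
\]
and let $q:U'(E)\to\prod_{G\in E}\PP(V_G)$ be the projection.  Consider the
morphism
\begin{equation}\label{eq:homotopy}
\begin{gathered}
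  \A^1\times U'(E)\longrightarrow\prod_{G\in E}\PP_G,\\
  (t,v)\longmapsto
  \Bigl(\Bigl[\sum_{H\in F,\ H\subseteq G}t^{\dim G-\dim H}v_H\Bigr]\Bigr)_{G\in E}.
\end{gathered}
\end{equation}
For $t\neq0$ its value is the image under $u$ of the vector
$\sum_Ht^{-\dim H}v_H$.  Hence it takes values in the closed subvariety
$\PP(E)$.  At $t=1$ it is $u$.  At $t=0$ it is $jq$, where
\[
  j:\prod_{G\in E}\PP(V_G)\longrightarrow\PP(E)
\]
is the product of the linear embeddings $\PP(V_G)\subseteq\PP_G$.  All
these maps are natural in $E$, and passing to cubes gives the map $j$ of
the statement.

Let $G$ be minimal in $F$, so that $\PP_G=\PP(V_G)$.  The squares
\eqref{eq:square} for the building sets $E\cup G$, with
$E\subseteq F\setminus G$, give an equivalence of vertical fibers
\[
  \rZ(\PP(V_G))\otimes\square_{F/G}(\PP)\longrightarrow\square_F(\PP).
\]
Omitting $V_G$ from \eqref{eq:coordinates} gives coordinates on $G^\perp$
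for the nested set $F/G$.  The map $j$ for $F$ is $1\otimes j$ for $F/G$
followed by this equivalence.  Induction on $|F|$ proves (2).

(3) The first assertion follows from (2) and \eqref{eq:odd}.  Suppose that
$F$ is even.  The open sets $\{v_G\neq0\}$ also cover $V\setminus A^\perp$,
so $\square_F(U')\to\square_F(U)$ is a quasi-isomorphism by the argument
for (1).  By (2) and the homotopy \eqref{eq:homotopy}, it remains to treat
the map of cubes induced by $q$.  After contracting affine spaces, this is
the tensor product of the maps $q_G$ in the distinguished triangles
\begin{equation}\label{eq:hopf}
  \rZ(V_G\setminus0)\xrightarrow{\ q_G\ }\rZ(\PP(V_G))
  \longrightarrow\rZ(\PP(V_G\oplus k)).
\end{equation}
These are Mayer--Vietoris triangles: $\PP(V_G\oplus k)$ is covered by the
affine space $V_G$ and by the complement of its origin, which is a line
bundle over $\PP(V_G)$.

Apply the maps $q_G$ one at a time.  Each resulting cone is a tensor product
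with one factor $\rZ(\PP(V_G\oplus k))$, and its other factors are of the
form $\rZ(\PP(V_H))$ or $\rZ(V_H\setminus0)$.  Factors of the last kind can
be eliminated using \eqref{eq:hopf}.  Since $V_G\oplus k$ has odd
dimension, \eqref{eq:odd} shows that these cones have zero Witt cohomology.
\end{proof}

\subsection{The first page}

Suppose that $C$ has a finite decreasing filtration and that, for some
integer $a$, the Witt cohomology of each $\mathrm{gr}^pC$ lies in degree
$a-p$.  The connecting morphisms
$\mathrm{gr}^{p-1}C\to\mathrm{gr}^pC[1]$ then define a cochain complex
$\cE(C)$ with
\[
  \cE(C)^{a-p}=H^{a-p}(\mathrm{gr}^pC,\bW).
\]
It is the only nonzero row on the first page of the spectral sequence of
the filtration.

For $A\in\cC_\G$, let $\cR_A\subseteq\cR(\G|_A)$ be the subcomplex formed by
the cubes $\square_F(\PP)$ with $\rt(F)=A$.  It is filtered by the
subcomplexes $\cR_A^{\geq p}$ with $|F|\geq p$.  Note that $\cR_0=\Z$.

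\begin{corollary}\label{page}
Let $A\neq0$ and $a=\dim A$.  Then
\[
  L(\mathrm{gr}^p\cR_A)\cong(\mathrm{gr}^pN_A)\{\eta\},\qquad
  \cE(\cR_A)\cong\Hom_\Z(T_A[a],\bW(k)).
\]
\end{corollary}

\begin{proof}
The first formula combines Proposition~\ref{cubes}(2) with
\eqref{eq:smash} and \eqref{eq:grN}.  For the second, let
$\cR_A^{\mathrm{ev}}$ be the quotient of $\cR_A$ formed by the cubes with
$F$ even, and let $\cU_A$ be the corresponding subquotient of
$\Tot_{\cN(\G)}(U)$.  After reversing the sign of the differential of
$T_A$, we have filtered chain maps
\[
  \cR_A\longrightarrow\cR_A^{\mathrm{ev}}\xleftarrow{\ u\ }\cU_A
  \longrightarrow S_A\otimes T_A.
\]
By Proposition~\ref{cubes}, each of them induces an isomorphism on the Witt
cohomology of every graded piece.  By (A) and (B), the Witt cohomology of
$S_A$ is $\bW(k)$, in degree $a$.
\end{proof}

The sheaf $S_A$ depends on the root alone.  This is why orientations
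attached to different nested sets never have to be compared.

\section{Decomposition}\label{sec:decomposition}

The complexes $\cR_A$ and $\cR(\G)$ are iterated extensions of cubes.  They
have strict resolutions by Proposition~\ref{cubes}(2), \eqref{eq:smash} and
\eqref{eq:cone}, and Theorem~\ref{resolution} gives
$\Ccell(\PP(\G))=L\cR(\G)$.

For $A\in\cC_\G$, let $\pi_A:\PP(\G)\to\PP(\G|_A)$ be the projection.  Any
$k$-point of $\PP(\G/A)$ gives a section $s_A$ of $\pi_A$ by
\eqref{eq:operad}.  Fix such sections and put $e_A=s_A\pi_A$.  The
\emph{$A$-summand} $\Ccell(\PP(\G))[A]$ is the part fixed by $e_A$ and
killed by all $e_B$ with $B\subsetneq A$; see
\cite[remark after Corollary~2.8]{Rains} and \cite[Section~4]{LP}.  That
is, a morphism $x$ of $D(\cA)$ with target $\Ccell(\PP(\G))$ factors through
this summand if and only if
\begin{equation}\label{eq:summand}
  e_Ax=x,\qquad e_Bx=0\quad\text{for all }B\subsetneq A.
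\end{equation}
The summand for $A=V^*$ is the \emph{root summand}, denoted by $[V]$.

\begin{proposition}\label{decomposition}
The morphisms
\[
  \iota_A:L\cR_A\longrightarrow\Ccell(\PP(\G|_A))
  \xrightarrow{\ s_A\ }\Ccell(\PP(\G))
\]
give an isomorphism $\bigoplus_{A\in\cC_\G}L\cR_A\cong\Ccell(\PP(\G))$, and
$\iota_A$ identifies $L\cR_A$ with the $A$-summand.
\end{proposition}

\begin{proof}
The coordinates of $s_A$ outside $\G|_A$ are constant.  Hence $\pi_Bs_A$
factors through the projection to $\PP(\G|_{A\wedge B})$, where
$A\wedge B$ is the meet in $\cC_\G$.  If $A\nsubseteq B$, the quotient map
$\cR(\G|_A)\to\cR(\G|_{A\wedge B})$ kills $\cR_A$.  Therefore
\begin{equation}\label{eq:triangular}
  \pi_B\iota_A=0\quad\text{for }A\nsubseteq B.
\end{equation}

For a downward closed subset $I\subseteq\cC_\G$, let $C_I$ be the strict
resolution of the quotient of $\cR(\G)$ formed by the cubes with root in
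$I$.  Each $\pi_B$ with $B\in I$ is defined on $C_I$.  We prove two claims
by induction on $|I|$:
\begin{enumerate}
\item[(i)] the $\iota_A$ induce an isomorphism
$\bigoplus_{A\in I}L\cR_A\to C_I$;
\item[(ii)] a morphism to $C_I$ killed by all $\pi_B$, $B\in I$, is zero.
\end{enumerate}
Let $A$ be maximal in $I$ and put $J=I\setminus A$.  The triangle
\[
  L\cR_A\xrightarrow{\ i\ }C_I\longrightarrow C_J
\]
splits by (i) for $J$.  The same argument with $\{B:B\subseteq A\}$ in place
of $I$ shows that $\pi_Ai$ is a split monomorphism.  A morphism as in (ii)
factors through $i$, by (ii) for $J$, and it is then zero because $\pi_A$
kills it.  This proves (ii).  By \eqref{eq:triangular}, the morphisms $i$
and $\iota_A$ into $C_I$ agree after every $\pi_B$ with $B\in I$.  They are
therefore equal, and (i) follows from the split triangle.

Each $\iota_A$ satisfies \eqref{eq:summand}, by \eqref{eq:triangular}.
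Conversely, let $x$ satisfy \eqref{eq:summand}.  Then $\pi_Bx=0$ for all
$B\subsetneq A$.  By (ii) for $\{B:B\subsetneq A\}$, the morphism $\pi_Ax$
factors through $L\cR_A$.  Thus $x=s_A\pi_Ax$ factors through $\iota_A$.
\end{proof}

\section{Cellular \texorpdfstring{$\A^1$}{A1}-chains of
\texorpdfstring{$\PP(\G)$}{P(G)}}\label{sec:cellular}

It remains to see that the data in Corollary~\ref{page} determine $L\cR_A$.
We begin with a filtered form of Gaussian elimination.

\begin{lemma}\label{gauss}
Let $C$ be a cochain complex of modules with a finite increasing
filtration.  Suppose that $\mathrm{gr}_pC=H_p\oplus K_p$, where $H_p$ is a
free module in degree $a-p$ and $K_p$ is a direct sum of elementary
complexes.  Let $\cE$ be the complex formed by the $H_p$ and the connecting
maps.  Then there is a filtered isomorphism of complexes
$\cE\oplus\bigoplus_pK_p\to C$ inducing the identity on graded pieces.
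\end{lemma}

\begin{proof}
For each elementary summand $x\mapsto dx$ of $K_p$, lift $x$ to the $p$th
step of the filtration.  These lifts and their differentials are a basis of
a subcomplex $K\cong\bigoplus_pK_p$, which has a filtered contraction $h$.
The graded pieces $H_p$ of $C/K$ lie in distinct degrees, so $C/K=\cE$.
Lift each $H_p\subseteq\mathrm{gr}_pC$ to the $p$th step of the filtration.
This gives a degreewise section $\sigma:\cE\to C$.  The map
$\theta=d\sigma-\sigma d$ has values in $K$, anticommutes with $d$, and
vanishes on graded pieces.  Hence $\sigma-h\theta$ is a chain map, and
together with the inclusion of $K$ it gives the isomorphism.
\end{proof}

\begin{proposition}\label{rigidity}
Let $P$ and $Q$ be complexes in $\cA$ with finite decreasing filtrations
such that
\[
  \mathrm{gr}^pP=\mathrm{gr}^pQ=N^p\{\eta\},
\]
where the homology of the integral complex $N^p$ is free and lies in degree
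$a-p$.  If $\phi:\cE(P)\to\cE(Q)$ is an isomorphism, then there is a
filtered isomorphism of complexes $f:Q\to P$.  It can be chosen to be the
identity on $\mathrm{gr}^p$ for every $p$ such that $\phi$ is the identity
in degree $a-p$.
\end{proposition}

\begin{proof}
The filtrations split in each degree, by projectivity.  Thus $P_i$ and
$Q_i$ are the same finite sum of copies of $\KMW_i$, and they vanish for
$i\leq0$.  The complexes $\Hom_\cA(P,\bW)$ and $\Hom_\cA(Q,\bW)$ both have
graded pieces $\Hom_\Z(N^p,\bW(k))$.  Since its homology is free, $N^p$ is
the direct sum of that homology and elementary complexes.  Applying
Lemma~\ref{gauss} on both sides, we obtain a filtered isomorphism
\[
  g=\phi\oplus1:\Hom_\cA(P,\bW)\longrightarrow\Hom_\cA(Q,\bW).
\]

In degree $i$, the transpose of $g$ is a block triangular matrix over
$\bW(k)$ with invertible diagonal blocks.  Invertible matrices lift to
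invertible matrices over $\GW(k)=\Z\times_{\F_2}\bW(k)$, because
$\GL_n(\Z)\to\GL_n(\F_2)$ is onto.  Choose a block triangular lift with
invertible diagonal blocks, lifting identity blocks to identity blocks.  By
(A), it defines a filtered isomorphism $f_i:Q_i\to P_i$ inducing $g$.  The
entries of $df-fd$ lie in $\KMW_{-1}(k)$, which $\Hom_\cA(-,\bW)$ maps
bijectively to $\bW(k)$.  They vanish because $g$ is a chain map.
\end{proof}

\begin{theorem}[Liu--Peng]\label{main}
Let $\G$ be a building set.  For every $0\neq A\in\cC_\G$ there is a chain
map
\[
  \omega_A:N_A\{\eta\}\longrightarrow\Ccell(\PP(\G))
\]
that induces a quasi-isomorphism onto the summand $\Ccell(\PP(\G))[A]$.  If
$V^*\in\G$, then $\omega_\G(V)=\omega_{V^*}$ can be chosen to extend any
given orientation $\omega(V)$, in the sense that the square
\[
\begin{tikzcd}[column sep=large]
  C\cN(V,\G,\Dor)\{\eta\}\arrow[r,"\omega_\G(V)"]\arrow[d]
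    &\Ccell(\PP(\G))\arrow[d]\\
  \hDor(V)\{\eta\}\arrow[r,"\omega(V)"]&\Ccell(\PP(V)),
\end{tikzcd}
\]
whose vertical maps are the projections, commutes up to chain homotopy.
\end{theorem}

\begin{proof}
Put $a=\dim A$ and $Q=N_A\{\eta\}$.  By Corollary~\ref{page}, we may fix
strict resolutions $\mathrm{gr}^p\cR_A\to\mathrm{gr}^pQ$.  If $A=V^*\in\G$,
then $\mathrm{gr}^1\cR_A=\rZ(\PP(V))$, and for $p=1$ we use the resolution
given by $\omega(V)$.

We construct strict resolutions $P^{\geq p}$ of $\cR_A^{\geq p}$ by
descending induction on $p$.  The connecting morphism
$\mathrm{gr}^pQ\to P^{\geq p+1}[1]$ in \eqref{eq:cone} is represented by a
chain map, since its source is a bounded complex of projectives.  Let
$P^{\geq p}$ be the fiber of that chain map.  Then $P=P^{\geq1}$ is a
filtered complex representing $L\cR_A$, with
$\mathrm{gr}^pP=\mathrm{gr}^pQ$.  At each step the resolution maps form a
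morphism of triangles, so $\cE(P)\cong\cE(\cR_A)$.

By Lemma~\ref{forests}(1), the homology of $\mathrm{gr}^pN_A$ is free and
lies in degree $a-p$.  The same lemma and \eqref{eq:dual} compute $\cE(Q)$.
Together with Corollary~\ref{page}, this gives an isomorphism
\[
  \phi:\cE(P)\cong\Hom_\Z(T_A[a],\bW(k))\cong\cE(Q).
\]
At most one nested set with root $A$ has a single element.  In degree $a-1$
the map $\phi$ is therefore an automorphism of a free module of rank at most
one.  Multiplying $\phi$ by a unit, we make it the identity there.
Proposition~\ref{rigidity} now yields a filtered isomorphism $f:Q\to P$
that is the identity on $\mathrm{gr}^1$.  Put $\omega_A=\iota_Af$.  By
Proposition~\ref{decomposition}, it identifies $Q$ with the $A$-summand.

Suppose that $A=V^*\in\G$.  Then $\iota_A$ is induced by the inclusion
$\cR_A\subseteq\cR(\G)$, and the projection to $\PP(V)$ is induced by
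$\cR(\G)\to\cR(\{V^*\})\simeq\Z(\PP(V))$.  Their composite is
\[
  \cR_A\longrightarrow\mathrm{gr}^1\cR_A=\rZ(\PP(V))
  \longrightarrow\Z(\PP(V)).
\]
Since $f$ is the identity on $\mathrm{gr}^1$, the square commutes in
$D(\cA)$.  Finally, $Q$ is a bounded complex of projectives, so morphisms
out of it in $D(\cA)$ are homotopy classes of chain maps.
\end{proof}

For $D=N\{\eta\}$, let $D_{-n}$ be the $n$-fold contraction, with terms
$N_i\otimes\KMW_{i-n}$ and differential $d\otimes\eta$.  Following
\cite[Section~7]{LP}, define $\eta H_i(D)$ as the image of
$\eta:H_i(D)\to H_i(D_{-1})$, and define $H_i(D)[\eta^{-1}]$ as the colimit
of the $H_i(D_{-n})$ along $\eta$.

\begin{corollary}\label{total}
For every building set $\G$, the maps $\omega_A$ give quasi-isomorphisms
\begin{align*}
  C\cN^+(\G,\Dor)\{\eta\}&\xrightarrow{\ \simeq\ }\rCcell(\PP(\G)),\\
  \Z\oplus C\cN^+(\G,\Dor)\{\eta\}&\xrightarrow{\ \simeq\ }\Ccell(\PP(\G)).
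\end{align*}
Hence $\mathbf H_0^{\mathrm{cell}}(\PP(\G))=\Z$, and for $i>0$,
\begin{align*}
  \eta\mathbf H_i^{\mathrm{cell}}(\PP(\G))
  &\cong\bigoplus_{A\in\cC^{(2)}_\G}
  H^{\dim A-i}\bigl([\hat0,A]_{\cC^{(2)}_\G};\bI^i\bigr),\\
  \mathbf H_i^{\mathrm{cell}}(\PP(\G))[\eta^{-1}]
  &\cong\bigoplus_{A\in\cC^{(2)}_\G}
  H^{\dim A-i}\bigl([\hat0,A]_{\cC^{(2)}_\G};\bW\bigr).
\end{align*}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Proposition~\ref{decomposition}.  The
summand for $A=0$ is $\Z$, and the augmentation $\pi_0$ kills the others by
\eqref{eq:triangular}.  This gives both quasi-isomorphisms.

Let $N=C\cN^+(\G,\Dor)$ and $D=N\{\eta\}$.  For large $n$ we have
$D_{-n}=N\otimes\bW$, so $H_i(D)[\eta^{-1}]=H_i(N\otimes\bW)$.  The image
of $\eta:\KMW_i\to\KMW_{i-1}$ is $\bI^i$ \cite{Morel04}.  A section $x$ of
$D_i$ is a cycle exactly when $\eta x$ is a cycle of $N\otimes\bI^i$.  The
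boundaries of $D_{-1}$ in degree $i$ are also those of $N\otimes\bI^i$.  Thus
$\eta H_i(D)=H_i(N\otimes\bI^i)$.  By Lemma~\ref{forests}(1), the bounded
free complex $N$ is homotopy equivalent to $\bigoplus_{A\neq0}T_A[\dim A]$,
and Lemma~\ref{forests}(2) gives the formulas.
\end{proof}

\section{Examples}\label{sec:examples}

Write $E_j=[\KMW_j\xrightarrow{\eta}\KMW_{j-1}]$, in degrees $j$ and $j-1$,
for the twist of an elementary complex.

\begin{example}
Let $V^*=G_1\oplus G_2$ with $\dim G_i=2$, and let $\G=\{G_1,G_2,V^*\}$.
Then $\PP(\G)$ is the blow-up of $\PP^3$ along two skew lines.  Each
$N_{G_i}$ is $\Z[1]$.  The nested sets with root $V^*$ are $\{V^*\}$ and the
two sets $\{G_i,V^*\}$.  Hence $T_{V^*}[4]$ is the diagonal map
$\Z\to\Z^2$ in degrees $3$ and $2$.  It is complemented in $N_{V^*}$ by the
elementary complex $e_{-1}\mapsto e_{-2}$.  Therefore
\[
  \Ccell(\PP(\G))\simeq
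  \Z\oplus\bigl(\KMW_1[1]\bigr)^2\oplus\KMW_2[2]\oplus E_2\oplus E_3.
\]
The Witt cohomology is free of ranks $1,2,1$ in degrees $0,1,2$.  It agrees
with that of the complement $U(\G)=(\A^2\setminus0)^2$.
\end{example}

\begin{example}
The space $\overline{\mathcal M}_{0,5}$ is the model of the braid building
set with $\dim V=3$, which consists of six lines, four planes and $V^*$.  A
nested set with a one-dimensional residual space contributes nothing.  This
leaves the five singletons given by the planes and by $V^*$, and so
\[
  \Ccell(\overline{\mathcal M}_{0,5})\simeq
  \Z\oplus\bigl(\KMW_1[1]\bigr)^4\oplus E_2,
\]
in agreement with \cite[Section~8]{LP}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BC}
P.~Balmer and B.~Calm\`es,
\emph{Geometric description of the connecting homomorphism for Witt groups},
Doc. Math. \textbf{14} (2009), 525--550.

\bibitem{CP}
C.~De Concini and C.~Procesi,
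\emph{Wonderful models of subspace arrangements},
Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem{FY}
J.~Fasel and N.~Yang,
\emph{On Tate Milnor--Witt motives}, arXiv:2307.03424.

\bibitem{FM}
E.~M. Feichtner and I.~M\"uller,
\emph{On the topology of nested set complexes},
Proc. Amer. Math. Soc. \textbf{133} (2005), 999--1006.

\bibitem{GM}
M.~Goresky and R.~MacPherson,
\emph{Stratified Morse theory}, Springer, 1988.

\bibitem{HR}
A.~Henderson and E.~Rains,
\emph{The cohomology of real De Concini--Procesi models of Coxeter type},
Int. Math. Res. Not. (2008); arXiv:math/0612010.

\bibitem{Hennig}
J.~Hennig,
\emph{A cellular (co)homology computation for $\overline{M_{0,n}}$},
arXiv:2606.21272.

\bibitem{Li}
L.~Li,
\emph{Chow motive of Fulton--MacPherson configuration spaces and wonderful
compactifications}, Michigan Math. J. \textbf{58} (2009);
arXiv:math/0611459.

\bibitem{LP}
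H.~Liu and K.~Peng,
\emph{Cellular $\A^1$-homology of wonderful models of subspace
arrangements}, arXiv:2607.29097.

\bibitem{Morel04}
F.~Morel,
\emph{Sur les puissances de l'id\'eal fondamental de l'anneau de Witt},
Comment. Math. Helv. \textbf{79} (2004), 689--703.

\bibitem{Morel}
F.~Morel,
\emph{$\A^1$-algebraic topology over a field},
Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{MS}
F.~Morel and A.~Sawant,
\emph{Cellular $\A^1$-homology and the motivic version of Matsumoto's
theorem}, Adv. Math. \textbf{434} (2023), 109346.

\bibitem{MV}
F.~Morel and V.~Voevodsky,
\emph{$\A^1$-homotopy theory of schemes},
Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem{Quillen}
D.~Quillen,
\emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a
group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Rains}
E.~M. Rains,
\emph{The homology of real subspace arrangements},
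J. Topol. \textbf{3} (2010), 786--818.

\bibitem{Yang}
N.~Yang,
\emph{Projective bundle theorem in MW-motivic cohomology},
arXiv:2006.11774.

\bibitem{Yuz}
S.~Yuzvinsky,
\emph{Cohomology bases for the De Concini--Procesi models of hyperplane
arrangements and sums over trees},
Invent. Math. \textbf{127} (1997), 319--335.

\bibitem{ZZ}
G.~M. Ziegler and R.~T. \v{Z}ivaljevi\'c,
\emph{Homotopy types of subspace arrangements via diagrams of spaces},
Math. Ann. \textbf{295} (1993), 527--548.

\end{thebibliography}

\end{document}
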